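# The sharp Tachibana theorem for the shifted Calabi curvature operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a closed Kähler manifold of complex dimension $n\ge2$ with constant scalar curvature $2n\lambda$ and Calabi curvature operator $C$. We prove that if $C-\frac{\lambda}{n+1}\mathrm{id}$ is $\frac{n(n+1)}{n+2}$-nonnegative, then $M$ is flat, a complex projective space, or a complex quadric. For Einstein metrics this was conjectured by El-Hasan, Li, Nienhaus, Petersen, Stanfield and Wink, who proved rigidity at the threshold $\frac{2(n+1)}5$. For $n\ge5$ our hypothesis does not give the curvature term of the Bochner formula a pointwise sign, so we use a new integral inequality instead. We also solve their problem on the sign of that term when $C\ge0$.

## 1. Introduction

All manifolds are connected. Let $(M,g)$ be a Kähler manifold of complex dimension $n\ge 2$. Its Calabi curvature operator $C$ is the Hermitian operator induced by the curvature tensor on symmetric tensors of type $(2,0)$, a space of dimension $N=n(n+1)/2$.

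For a Hermitian operator with eigenvalues $d_1\le\dots\le d_N$ and a real number $1\le k<N$, put
$$\Sigma_k=d_1+\dots+d_{\lfloor k\rfloor}+(k-\lfloor k\rfloor)\,d_{\lfloor k\rfloor+1}.$$
The operator is *$k$-nonnegative* if $\Sigma_k\ge0$ and *$k$-positive* if $\Sigma_k>0$. These conditions become weaker as $k$ increases. We write
$$\lambda=\frac{\mathrm{scal}}{2n},\qquad D=C-\frac{\lambda}{n+1}\,\mathrm{id},\qquad k_n=\frac{n(n+1)}{n+2}.$$
Thus $\mathrm{Ric}=\lambda g$ when $g$ is Einstein. Projective space $\mathbb{CP}^n$ and the quadric $Q^n\subset\mathbb{CP}^{n+1}$ always carry their symmetric Kähler–Einstein metrics, with arbitrary scale.

### Previous results

El-Hasan, Li, Nienhaus, Petersen, Stanfield and Wink [1, Theorem 1] proved that a closed Kähler–Einstein manifold with $\lambda\ge 0$ and $\frac{2(n+1)}5$-nonnegative $D$ is flat or $\mathbb{CP}^n$. They conjectured that the correct threshold is $k_n$, with the quadric as the only additional example [1, Conjecture 5.3].

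Dai, Fu and Lu [2, Theorem 1.4] proved that a closed Kähler–Einstein manifold has constant holomorphic sectional curvature if, for some $1\le\beta\le n/2$,
$$\Sigma_\beta(D)\ \ge\ \frac{(N-1)\beta-N}{nN+(N-n-2)\beta}\cdot\frac{\beta\lambda}{n+1}.$$
(We have rewritten their condition in terms of $D$.) Suppose $\lambda>0$. For $\beta\ge N/(N-1)$ their hypothesis implies that $D$ is $\frac n2$-nonnegative, and $\frac n2<k_n$. For smaller $\beta$ it forces $C>0$, where the conclusion is classical [5].

Li and Petersen [3] treated a different operator, the curvature operator on primitive $(1,1)$-forms. They obtained local symmetry at the threshold $\frac{2(n+1)}3$ and showed that this is the limit of the pointwise Bochner method for that operator. Without the Einstein condition, $\frac n2$-positivity of $C$ implies that $M$ has the rational cohomology of $\mathbb{CP}^n$ [4].

### New results

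We prove the conjecture in every dimension, and we need only constant scalar curvature.

**Theorem A.** *Let $(M,g)$ be a closed Kähler manifold of complex dimension $n\ge2$ with constant scalar curvature. If $D$ is $\frac{n(n+1)}{n+2}$-nonnegative at every point, then $(M,g)$ is flat or holomorphically isometric to $\mathbb{CP}^n$ or $Q^n$.*

In an adapted unitary frame, the curvature tensor of $Q^n$ is (see [1, §2])
$$R_{a\bar cb\bar d}=\frac\lambda n\,(\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc}-\delta_{ab}\delta_{cd}).\tag{1}$$
So $D$ has the simple eigenvalue $\lambda/k_n-\lambda$, all its other eigenvalues equal $\lambda/k_n$, and $\Sigma_k(D)=\lambda(k/k_n-1)$.

Hence, if in Theorem A the operator $D$ is $k_n$-positive at one point, then $M$ is $\mathbb{CP}^n$. Moreover, the conclusion "flat or $\mathbb{CP}^n$" of [1, Theorem 1] holds for every threshold $k<k_n$ and for no threshold $k\ge k_n$.

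For Einstein metrics the classification persists slightly beyond the conjectured range, with a non-explicit constant.

**Corollary B.** *For each $n\ge2$ there is $\varepsilon_n>0$ such that every closed Kähler–Einstein $n$-fold with $\lambda>0$ and $\Sigma_{k_n}(D)\ge-\varepsilon_n\lambda$ is holomorphically isometric to $\mathbb{CP}^n$ or $Q^n$.*

Our last result solves [1, Problem 2]. Here $\mathrm{Ric}_L(R,\overline R)$ is the curvature term in the Bochner formula for $R$; see (4) below.

**Theorem C.** *If an algebraic Kähler–Einstein curvature tensor $R$ has nonnegative bisectional curvature, in particular if $C\ge0$, then $\mathrm{Ric}_L(R,\overline R)\ge0$.*

### Method

Write $\Theta=\frac1{16}\mathrm{Ric}_L(R,\overline R)$. The proof in [1] shows that $\Theta\ge0$ pointwise. Section 6 shows that this approach cannot pass the threshold $\frac{2(n+1)}3$, which is less than $k_n$ for $n\ge5$.

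We therefore use a second tensor, the quadratic contraction $P$ of the Bochner tensor $B$, together with its Weitzenböck curvature term $\mathcal H(P)$. In Section 3 we prove that every closed Kähler–Einstein manifold satisfies
$$\int_M\big(|B|^2\,\Theta+2\mathcal H(P)\big)\le0 .$$
In Sections 4 and 5 we prove that the hypothesis of Theorem A makes this integrand nonnegative, and that it vanishes only at the model curvature tensors.

## 2. Notation and two Weitzenböck formulas

We use unitary frames and write barred indices as upper indices. Thus $\nabla^a=\nabla_{\bar a}$ and $R_{ab}^{cd}=R_{a\bar cb\bar d}$. Repeated indices are summed unless stated otherwise. The squared norm of an array is the sum of the squared moduli of its components.

An algebraic Kähler curvature tensor $G_{ab}^{cd}$ is symmetric in $a,b$, symmetric in $c,d$, and satisfies $\overline{G_{ab}^{cd}}=G_{cd}^{ab}$. Its Ricci tensor is $\mathrm{Ric}(G)_a^c=G_{ab}^{cb}$. It acts on complex symmetric matrices as the Hermitian operator $(GS)_{ab}=G_{ab}^{cd}S_{cd}$. For $G=R$ this is the Calabi operator. The tensor $I_{ab}^{cd}=\delta_a^c\delta_b^d+\delta_a^d\delta_b^c$ acts as $2\,\mathrm{id}$ and has Ricci tensor $(n+1)\delta_a^c$.

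At a given point, let $S_1,\dots,S_N$ be an orthonormal eigenbasis of $C$ with eigenvalues $\sigma_1\le\dots\le\sigma_N$. Then
$$R_{ab}^{cd}=\sum_A\sigma_A(S_A)_{ab}\overline{(S_A)_{cd}},\qquad I_{ab}^{cd}=2\sum_A(S_A)_{ab}\overline{(S_A)_{cd}}.\tag{2}$$
The eigenvalues of $D$ are $d_A=\sigma_A-\frac\lambda{n+1}$. Since $\sum\sigma_A=n\lambda$, we have $\sum d_A=n\lambda/2$.

The Ricci identities read
$$[\nabla^b,\nabla_a]\theta_c=R_{ac}^{bd}\theta_d,\qquad[\nabla^b,\nabla_a]\theta^d=-R_{ac}^{bd}\theta^c.$$

The two formulas below are known. We derive them to fix the constants.

### 2.1. The Bochner tensor

Suppose $g$ is Einstein, and put
$$B=R-\frac\lambda{n+1}I,\qquad u=|B|^2,\qquad P_i^j=B_{ib}^{cd}B_{cd}^{jb},\qquad T_{eab}^{cd}=\nabla_eB_{ab}^{cd}.$$
All traces of $B$ vanish. By the second Bianchi identity, $T$ is symmetric in its three lower indices, so all traces of $T$ vanish too. The matrix $P$ is Hermitian and nonnegative, with trace $u$. Also $BS_A=\tau_AS_A$, where
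$$\tau_A=\sigma_A-\frac{2\lambda}{n+1},\qquad\sum_A\tau_A=0,\qquad\sum_A\tau_A^2=u.$$

Since $\nabla^eB_{eb}^{cd}=0$,
$$\nabla^e\nabla_eB_{ab}^{cd}=[\nabla^e,\nabla_a]B_{eb}^{cd}=\lambda B_{ab}^{cd}+R_{ab}^{ef}B_{ef}^{cd}-R_{af}^{ec}B_{eb}^{fd}-R_{af}^{ed}B_{eb}^{fc}.\tag{3}$$
Differentiating $\frac12\nabla_eu=T_{eab}^{cd}B_{cd}^{ab}$ gives
$$\tfrac12\nabla^e\nabla_eu=|T|^2+\Theta,\qquad\Theta:=\lambda u+R_{ab}^{ef}B_{ef}^{cd}B_{cd}^{ab}-2R_{af}^{ec}B_{eb}^{fd}B_{cd}^{ab}.\tag{4}$$
In the notation of [1], $\mathrm{Ric}_L(R,\overline R)=16\,\Theta$.

For a symmetric matrix $S$, define
$$w(S)=|BS|^2+\sum_{a,b,e,d}\big|S_{af}B_{eb}^{fd}-S_{ef}B_{ab}^{fd}\big|^2 .$$
If $G=\sum_A g_A\,S_A\otimes\overline{S_A}$ with $g_A$ real, expanding the square gives
$$\sum_Ag_Aw(S_A)=G_{ab}^{ef}B_{ef}^{cd}B_{cd}^{ab}+2\operatorname{tr}(\mathrm{Ric}(G)P)-2G_{af}^{ec}B_{eb}^{fd}B_{cd}^{ab}.$$
The right side equals $2(n+1)u$ for $G=I$, and $\Theta+\lambda u$ for $G=R$. By (2) we obtain the formulas of [1, §4]:
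$$\Theta=\sum_Ad_A\,w(S_A),\qquad\sum_Aw(S_A)=(n+1)u.\tag{5}$$

### 2.2. Hermitian two-tensors

Now let $M$ be any closed Kähler manifold. Let $X=(X_i^j)$ be a Hermitian tensor field, with trace-free part $X_0$. Let $\nabla^+X$ and $\nabla^-X$ be the parts of $\nabla_kX_i^j$ that are symmetric and skew in $k,i$. Put $(\operatorname{div}X)_i=\nabla_jX_i^j$ and
$$\mathcal H(X):=X_j^k\,[\nabla^i,\nabla_k]X_i^j=\operatorname{tr}(\mathrm{Ric}\,X^2)-R_{kc}^{ij}X_i^cX_j^k.$$
Since $\nabla_kX_i^j\,\overline{\nabla_iX_k^j}=|\nabla^+X|^2-|\nabla^-X|^2$, integration by parts gives
$$\int_M\mathcal H(X)=\int_M\big(|\operatorname{div}X|^2+|\nabla^-X|^2-|\nabla^+X|^2\big).\tag{6}$$

Define
$$v_X(S)=\frac12\sum_{a,b}\big|X_a^cS_{cb}-X_b^cS_{ca}\big|^2.$$
Expanding the square and using (2), we find
$$\sum_A\sigma_Av_X(S_A)=\mathcal H(X),\qquad 2\sum_Av_X(S_A)=n|X|^2-(\operatorname{tr}X)^2=n|X_0|^2.$$
As $\sum d_A=n\lambda/2$, it follows that
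$$\mathcal H(X)=\sum_Ad_A\Big(v_X(S_A)+\frac{|X_0|^2}{n+1}\Big),\qquad\sum_A\Big(v_X(S_A)+\frac{|X_0|^2}{n+1}\Big)=n|X_0|^2.\tag{7}$$

By Takagi's factorization, a symmetric matrix $S$ with $|S|=1$ has the form $\mathrm{diag}(\rho_1,\dots,\rho_n)$ in some unitary frame, with $\rho_i\ge0$ and $\sum\rho_i^2=1$. In that frame,
$$v_X(S)\le\frac12\sum_{i\ne j}(\rho_i+\rho_j)^2|X_i^j|^2\le\sum_{i\ne j}|X_i^j|^2\le|X_0|^2.\tag{8}$$

## 3. An integral inequality

**Proposition 1.** *Every closed Kähler–Einstein manifold satisfies*
$$\int_M\big(u\,\Theta+2\mathcal H(P)\big)\le0.$$

*Proof.* We have
$$\nabla_kP_i^j=T_{kib}^{cd}B_{cd}^{jb}+W_{ki}^j,\qquad W_{ki}^j:=B_{ib}^{cd}\,T_{kcd}^{jb}.$$
The first summand is symmetric in $k,i$, and $W_{ji}^j=0$. Hence
$$(\operatorname{div}P)_i=\tfrac12\nabla_iu,\qquad(\nabla^-P)_{ki}^j=\tfrac12\big(W_{ki}^j-W_{ik}^j\big).$$

At a point, choose a frame in which $P=\mathrm{diag}(p_1,\dots,p_n)$. The $n$ arrays $(B_{ib}^{cd})_{b,c,d}$ are then mutually orthogonal, with squared norms $p_i$. Bessel's inequality, applied for each fixed $k,j$, lets us write $W_{ki}^j=\sqrt{p_i}\,\theta_{ki}^j$ (no sum) with $\sum_{k,i,j}|\theta_{ki}^j|^2\le|T|^2$. By Cauchy–Schwarz,
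$$2|\nabla^-P|^2=\sum_j\sum_{k<i}\big|W_{ki}^j-W_{ik}^j\big|^2\le\sum_j\sum_{k<i}(p_i+p_k)\big(|\theta_{ki}^j|^2+|\theta_{ik}^j|^2\big)\le u|T|^2.$$
Write $|\partial u|^2=\sum_i|\nabla_iu|^2$. Then (6) gives
$$2\int_M\mathcal H(P)\le\int_M\Big(\tfrac12|\partial u|^2+u|T|^2\Big).$$
On the other hand, multiplying (4) by $u$ and integrating gives
$$\int_Mu\,\Theta=-\int_M\Big(\tfrac12|\partial u|^2+u|T|^2\Big).$$
Adding the last two relations proves the proposition. ∎

## 4. A sharp estimate for eigenvectors

**Proposition 2.** *Let $B\ne0$, and suppose $BS=\tau S$ with $|S|=1$. Then*
$$u\,w(S)+2v_P(S)\le u^2+2|P|^2.\tag{9}$$
*If equality holds, then $\tau^2\ge u/2$.*

*Proof.* In this proof all sums are written explicitly. By scaling, assume $u=1$. Choose a frame in which $S=\mathrm{diag}(\rho_i)$ with $\rho_i\ge0$, and set
$$x_i=\rho_i^2,\qquad p_i=P_i^i=\sum_{b,c,d}|B_{ib}^{cd}|^2,\qquad s=\sum_ix_i^2,\qquad L=\sum_ix_ip_i.$$
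Then $\sum x_i=\sum p_i=1$ and $0<s\le1$. Write $w=w(S)$. We will prove
$$w\le1+\frac2s\Big(L^2-(L-\ell)^2\Big),\qquad\ell:=\min\{s,\tfrac12\}.\tag{10}$$

**Step 1: an upper bound for $w$.** Put
$$Z_{abe}^d=\rho_aB_{be}^{ad}+\rho_bB_{ae}^{bd}+\rho_eB_{ab}^{ed}.$$
Three complex numbers satisfy $\sum_{i<j}|y_i-y_j|^2=3\sum_i|y_i|^2-|\sum_i y_i|^2$. Apply this to the three summands of $Z_{abe}^d$ and sum over $a,b,e,d$. The result is
$$w=\tau^2+3L-\tfrac13|Z|^2.\tag{11}$$

For $i\ne j$ let $a_{ij}=|B_{ij}^{ij}|$ and $b_{ij}=|B_{ii}^{jj}|$. Both are symmetric in $i,j$. Define
$$h_i=|B_{ii}^{ii}|,\qquad\epsilon_i=\sum_{j\ne i}|B_{ii}^{ij}|^2,\qquad\beta_i=\Big(\sum_{j\ne i}b_{ij}^2\Big)^{1/2},\qquad z_i=3h_i^2+\sum_{j\ne i}(b_{ij}-2a_{ij})^2.$$

For fixed $i$, the components $Z_{iii}^d=3\rho_iB_{ii}^{id}$ contribute $3x_i(h_i^2+\epsilon_i)$ to $\frac13|Z|^2$. For $i\ne j$, the three equal components $Z_{ijj}^i,Z_{jij}^i,Z_{jji}^i$ contribute at least $(\rho_ib_{ij}-2\rho_ja_{ij})^2$. Since $2\rho_i\rho_j\le x_i+x_j$,
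$$(\rho_ib_{ij}-2\rho_ja_{ij})^2+(\rho_jb_{ij}-2\rho_ia_{ij})^2\ge(x_i+x_j)(b_{ij}-2a_{ij})^2.$$
Discarding the other components of $Z$, we get
$$w\le\tau^2+3L-\sum_ix_i(z_i+3\epsilon_i).\tag{12}$$

**Step 2: three inequalities for each index $i$.** The $(i,i)$ entry of $BS=\tau S$ reads $\sum_j\rho_jB_{ii}^{jj}=\tau\rho_i$. Therefore
$$|\tau|\rho_i\le\rho_ih_i+\sqrt{1-x_i}\;\beta_i.\tag{13}$$

Next, $p_i\ge h_i^2+\sum_{j\ne i}(b_{ij}^2+2a_{ij}^2)$. For $\gamma\ge0$, minimizing over $a$ shows that
$$\gamma(b^2+2a^2)+(b-2a)^2\ge\frac{\gamma(\gamma+3)}{\gamma+2}\,b^2.$$
Hence
$$\gamma p_i+z_i\ge(\gamma+3)\Big(h_i^2+\frac\gamma{\gamma+2}\,\beta_i^2\Big)\qquad\text{for all }\gamma\ge0.\tag{14}$$

Finally, let $m_i(a,b,c,d)$ be the number of the indices $a,b,c,d$ that equal $i$. The symmetries of $B$ give
$$2p_i-1=\sum_{a,b,c,d}\big(\tfrac12m_i(a,b,c,d)-1\big)\,|B_{ab}^{cd}|^2.$$
Only the terms with $m_i\ge3$ have a positive coefficient. The components with $m_i=3$ have total squared norm $4\epsilon_i$. Thus
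$$2p_i-1\le h_i^2+2\epsilon_i.\tag{15}$$

**Step 3: proof of (10) when $s\le\frac12$.** Put $r=1-2s\ge0$. Then (10) says $w\le r+4L$. By (12), it suffices to prove
$$\sum_i\big[(r+x_i)p_i+x_iz_i\big]\ge\tau^2.\tag{16}$$
The terms with $x_i=0$ are nonnegative. If $x_i>0$, then (14) with $\gamma=1+r/x_i$ gives
$$(r+x_i)p_i+x_iz_i\ge(r+4x_i)\Big(h_i^2+\frac{r+x_i}{r+3x_i}\beta_i^2\Big).$$
From (13) and Cauchy–Schwarz,
$$\tau^2x_i\le\Big(h_i^2+\frac{r+x_i}{r+3x_i}\beta_i^2\Big)\,\frac{r+3x_i-2x_i^2}{r+x_i}.$$
So the $i$-th term of (16) is at least $\tau^2x_if(x_i)$, where
$$f(x)=\frac{(r+x)(r+4x)}{r+3x-2x^2}=1+(x-s)\varphi(x),\qquad\varphi(x)=2+\frac{4x^2}{r+3x-2x^2}.$$
The function $\varphi$ is increasing on $(0,1]$, because $r/x^2+3/x-2$ is positive and decreasing there. Hence $f(x)\ge1+(x-s)\varphi(s)$. Since $\sum_ix_i(x_i-s)=0$, we obtain $\sum_{x_i>0}x_if(x_i)\ge1$. This proves (16).

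**Step 4: proof of (10) when $s>\frac12$.** Put $\gamma=\frac1s-1\in[0,1)$ and $\nu=1-\frac1{2s}\in(0,\frac12]$. Then (10) says $w\le\nu+2L/s$. Since $\frac2s-3=\gamma-2\nu$, by (12) it suffices to prove $\tau^2\le J$, where
$$J=\sum_ix_i\big[\gamma p_i+z_i+3\epsilon_i-\nu(2p_i-1)\big].$$
Let $h=(\sum x_ih_i^2)^{1/2}$ and $\beta=(\sum x_i\beta_i^2)^{1/2}$. By (14) and (15),
$$J\ge(\gamma+3-\nu)h^2+\frac{\gamma(\gamma+3)}{\gamma+2}\beta^2\ge\frac1s\Big(2h^2+\frac43(1-s)\beta^2\Big).\tag{17}$$
The last step uses $\gamma+3-\nu=1+\frac3{2s}\ge\frac2s$ and $\frac{\gamma+3}{\gamma+2}\ge\frac43$.

Set $t=\sum_ix_i^2(1-x_i)$. Then $\sum_i x_i^3=s-t$, and
$$t=\sum_{i<j}x_ix_j(x_i+x_j)\le\sum_{i<j}x_ix_j=\frac{1-s}2.$$
Multiply (13) by $\rho_i^3$, sum over $i$, and apply Cauchy–Schwarz. This gives
$$|\tau|s\le\sqrt{s-t}\;h+\sqrt t\;\beta.$$
If $s=1$, then $t=0$ and $\tau^2\le h^2\le J$. If $s<1$, then Cauchy–Schwarz and (17) give
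$$\tau^2s^2\le sJ\,\Big(\frac{s-t}2+\frac{3t}{4(1-s)}\Big).$$
The last factor is increasing in $t$. At $t=\frac{1-s}2$ it equals $\frac{6s+1}8$, which is at most $s$. Hence $\tau^2\le J$, and (10) is proved.

**Step 5: conclusion.** By (10) and $L^2\le s\sum p_i^2$, we have $w\le1+2\sum p_i^2$. By (8), $v_P(S)\le|P|^2-\sum p_i^2$. Together these give (9).

Suppose equality holds in (9). Then $L=\ell$ and $L^2=s\sum p_i^2$. The second condition makes $(p_i)$ proportional to $(x_i)$, so $p_i=x_i$ for all $i$. Thus $s=L=\ell\le\frac12$ and $w=1+2s$. Now (11) gives $\tau^2\ge w-3L=1-s\ge\frac12$. ∎

## 5. Proofs of Theorem A and Corollary B

Suppose $D$ is $k_n$-nonnegative at a point. The number $\Sigma_{k_n}(D)/k_n$ is at most the mean eigenvalue $\frac\lambda{n+1}$ of $D$. Since $k_n<N$, equality holds only if all eigenvalues agree. Thus
$$\lambda\ge0,\qquad\text{and }\lambda=0\text{ implies }R=0.\tag{18}$$

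We need the weight principle of Nienhaus, Petersen and Wink [6], together with its equality case.

**Lemma 3.** *Let $D$ be $k_n$-nonnegative. Suppose $m>0$, $0\le\omega_A\le m$ and $\sum\omega_A=k_nm$. Then $\sum d_A\omega_A\ge0$. If this sum vanishes and $\omega_N>0$, then $\sigma_N=2\lambda/n$, and $\omega_A=m$ whenever $\sigma_A<\sigma_N$.*

*Proof.* Let $\mu=d_{\lfloor k_n\rfloor+1}$, so that $\Sigma_{k_n}(D)=k_n\mu-\sum_A(\mu-d_A)_+$. Then
$$\sum_Ad_A\omega_A=m\,\Sigma_{k_n}(D)+\sum_A(d_A-\mu)_+\,\omega_A+\sum_A(\mu-d_A)_+\,(m-\omega_A),$$
and every term on the right is nonnegative.

Suppose all of them vanish and $\omega_N>0$. Then $\Sigma_{k_n}(D)=0$, $d_N=\mu$, and $\omega_A=m$ whenever $d_A<\mu$. It follows that $n\lambda/2=\sum d_A=(N-k_n)\mu$. Hence $\mu=\lambda/k_n$ and $\sigma_N=\mu+\frac\lambda{n+1}=2\lambda/n$. ∎

**Proposition 4.** *Let $R$ be an algebraic Kähler–Einstein curvature tensor for which $D$ is $k_n$-nonnegative. Then*
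$$u\,\Theta+2\mathcal H(P)\ge0.$$
*If equality holds, then either $B=0$ or $R$ has the form (1) in some unitary frame.*

*Proof.* We may assume $B\ne0$, so $\lambda>0$ by (18). Put
$$\omega_A=u\,w(S_A)+2v_P(S_A)+\frac2{n+1}|P_0|^2\ \ge 0.$$
By (5) and (7),
$$u\,\Theta+2\mathcal H(P)=\sum_Ad_A\omega_A,\qquad\sum_A\omega_A=(n+1)u^2+2n|P_0|^2.$$
By Proposition 2 and $|P|^2=|P_0|^2+u^2/n$,
$$\omega_A\le m:=\frac{n+2}n\,u^2+\frac{2(n+2)}{n+1}\,|P_0|^2.$$
We have exactly $\sum\omega_A=k_nm$, so Lemma 3 gives the inequality.

Suppose equality holds. As $B$ is nonzero and trace-free, $\tau_N>0$, and so $\omega_N\ge u\tau_N^2>0$. By Lemma 3, $\sigma_N=2\lambda/n$, and equality holds in (9) for each $S_A$ with $\sigma_A<\sigma_N$. Each such index has $\tau_A^2\ge u/2$. Since $\sum\tau_A^2=u$ and $\tau_N\ne0$, there is at most one such index.

Now $\sum\sigma_A=n\lambda$ gives $\sigma_1=2\lambda/n-\lambda$. Therefore
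$$R=\frac\lambda n\,I-\lambda\,S_1\otimes\overline{S_1}.$$
Taking the Ricci contraction gives $S_1S_1^*=\frac1n\mathrm{Id}$. By Takagi's factorization, $S_1=n^{-1/2}\,\mathrm{Id}$ in some unitary frame. This is (1). ∎

**Proof of Theorem A.** By (18), either $M$ is flat or the constant $\lambda$ is positive. Assume $\lambda>0$.

*The metric is Einstein.* Take $X=\mathrm{Ric}$ in §2.2. The second Bianchi identity and the constancy of the scalar curvature give $\nabla^-X=0$ and $\operatorname{div}X=0$. By (6),
$$\int_M\big(\mathcal H(X)+|\nabla^+X|^2\big)=0.$$
Where $X_0=0$ we have $\mathcal H(X)=0$. Where $X_0\ne0$, the weights in (7) are positive. By (8) they are at most $m=\frac{n+2}{n+1}|X_0|^2$, and their sum is $k_nm$. Lemma 3 gives $\mathcal H(X)\ge0$. Hence $\mathrm{Ric}$ is parallel and $\mathcal H(X)=0$ everywhere.

Suppose $X_0\ne0$. The equality case of Lemma 3 gives $C\le\frac{2\lambda}n\,\mathrm{id}$. The largest eigenvalue of $\mathrm{Ric}$ exceeds $\lambda$, and its eigenspace is a parallel subbundle of some rank $q\le n-1$. Choose a frame whose first $q$ vectors span this subbundle. Then $R_{1b}^{1b}=0$ for each $b>q$, so
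$$\mathrm{Ric}_1^1=\sum_{b=1}^qR_{1b}^{1b}\le\frac{2\lambda}n\Big(1+\frac{q-1}2\Big)\le\lambda.$$
This is a contradiction, so $g$ is Einstein.

*Classification.* By Propositions 1 and 4, $u\Theta+2\mathcal H(P)$ vanishes identically. So at each point $R$ is the curvature tensor of $\mathbb{CP}^n$ or of $Q^n$ with Einstein constant $\lambda$. The continuous function $u$ distinguishes these two cases. Hence the same case occurs everywhere and $u$ is constant.

The algebraic invariant $\Theta$ vanishes on both models, by (4) applied to them. Thus $\Theta=0$ on $M$, and (4) gives $T=0$. So $M$ is locally symmetric. By Kobayashi's theorem [7], a closed Kähler manifold with positive Ricci curvature is simply connected. Cartan's theorem now gives a holomorphic isometry from $M$ to the model. ∎

**Proof of Corollary B.** If the statement fails, there are closed Kähler–Einstein $n$-folds $M_j$ with $\lambda=1$ and $\Sigma_{k_n}(D)\ge-1/j$, none of which is holomorphically isometric to $\mathbb{CP}^n$ or $Q^n$.

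With $\mu=d_{\lfloor k_n\rfloor+1}$, we have
$$\frac n2\ge\Sigma_{k_n}(D)+(N-k_n)\mu,\qquad d_1\ge\Sigma_{k_n}(D)-(k_n-1)\mu.$$
So $d_1$ is uniformly bounded below. As $\operatorname{tr}D$ is fixed, the curvatures are uniformly bounded. The diameters are bounded by Myers' theorem. The volumes are bounded below, since each is a fixed multiple of the positive integer $c_1(M_j)^n$.

By Cheeger–Gromov compactness and elliptic regularity for Einstein metrics, a subsequence converges smoothly, together with its complex structures, to a closed Kähler–Einstein manifold $M_\infty$. By Theorem A, $M_\infty$ is $\mathbb{CP}^n$ or $Q^n$.

For these manifolds $H^1(M_\infty,T^{1,0}M_\infty)=0$ by [8]. Hence every sufficiently close complex structure is biholomorphic to the given one [9], and $M_j$ is biholomorphic to $M_\infty$ for large $j$. Kähler metrics with $\mathrm{Ric}=g$ on a closed complex manifold are unique up to automorphism [10]. So $M_j$ is holomorphically isometric to $M_\infty$, a contradiction. ∎

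## 6. The sign of the Bochner term

### 6.1. The pointwise method cannot give Theorem A

The tensor $I$ contributes $2u-2u=0$ to the last two terms of $\Theta$ in (4). Hence $\Theta-\lambda u$ is a cubic form in $B$ alone. It does not change when $B$ is extended by zero to a larger space.

Let $B$ be supported on $\mathbb C^2\subset\mathbb C^n$ and equal there to the Bochner tensor of $Q^2$ with Einstein constant $3t>0$. (Li and Petersen [3] use a four-dimensional block in the same way for their operator.) The nonzero eigenvalues of $B$ are $-2t,t,t$, so $u=6t^2$. Since $\Theta=0$ on $Q^2$, the tensor $R=\frac\lambda{n+1}I+B$ has
$$\Theta=6t^2(\lambda-3t),\qquad\Sigma_k(D)=\frac{k\lambda}{n+1}-2t\quad(1\le k\le N-2).$$

Take $\lambda>0$ and $t=\frac{k\lambda}{2(n+1)}$. Then $D$ is $k$-nonnegative, but $\Theta<0$ as soon as $k>\frac{2(n+1)}3$. This applies to $k=k_n$ for every $n\ge5$.

### 6.2. Proof of Theorem C

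On the space of algebraic Kähler curvature tensors, define
$$F(R)_{ab}^{cd}=R_{af}^{ec}R_{eb}^{fd}+R_{af}^{ed}R_{eb}^{fc}-R_{ab}^{ef}R_{ef}^{cd}.$$
This is the reaction term of the Kähler–Ricci flow. We use two known facts about it.

1. The ODE $R'=F(R)$ preserves the cone of tensors with nonnegative bisectional curvature. This is due to Mok [11]; see also [12].
2. The gradient of $\langle F(R),R\rangle$ is $3F(R)$, as for Hamilton's ODE in the Riemannian case (cf. [13]). Indeed, $\langle F(R),R\rangle=2\operatorname{tr}K^3-\operatorname{tr}C^3$, where $(KX)_a^c=R_{af}^{ec}X_e^f$.

Let $\mathcal K_\lambda$ be the set of tensors with $\mathrm{Ric}=\lambda g$ and nonnegative bisectional curvature. For $R\in\mathcal K_\lambda$, the bisectional curvatures of unit vectors lie in $[0,\lambda]$. So $\mathcal K_\lambda$ is compact, it is $\{0\}$ for $\lambda=0$, and it is empty for $\lambda<0$. Assume $\lambda>0$, and put $V(R)=F(R)-\lambda R$.

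If $\mathrm{Ric}=\lambda g$, then $\mathrm{Ric}(F(R))_a^c=R_{af}^{ec}\,\mathrm{Ric}_e^f=\lambda^2\delta_a^c$, so $V(R)$ is trace-free. The ODE $R'=V(R)$ therefore preserves the condition $\mathrm{Ric}=\lambda g$. It differs from $R'=F(R)$ only by rescaling $R$ and reparametrizing time, so by fact 1 it preserves $\mathcal K_\lambda$. By compactness, solutions starting in $\mathcal K_\lambda$ exist and remain bounded for all $t\ge0$.

The right side of (3) vanishes when $B$ is replaced by $I$. It is therefore unchanged when $B$ is replaced by $R$, and so it equals $-V(R)$. Consequently
$$\Theta=-\langle V,B\rangle=-\langle V,R\rangle=\lambda|R|^2-\langle F(R),R\rangle.$$
Along a solution $R(t)$, fact 2 gives
$$\frac{d\Theta}{dt}=\langle2\lambda R-3F(R),V\rangle=\lambda\Theta-3|V|^2.$$
Multiply by $e^{-\lambda t}$ and integrate. Since $\Theta$ stays bounded,
$$\Theta(R(0))=3\int_0^\infty e^{-\lambda t}\,|V(R(t))|^2\,dt\ \ge\ 0.\qquad∎$$
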